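\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Three normal subgroups and the third homotopy group]{Three normal subgroups and the third homotopy group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a two-dimensional complex $K$ be the union of three subcomplexes $K_i$ whose common part is the 1-skeleton $K^1$, and let $R_i$ be the kernel of $\pi_1(K^1)\to\pi_1(K_i)$. Baues and Mikhailov found a quadratic map on $\pi_2(K)$ which induces a natural homomorphism
$$
\pi_3(K)\to \frac{R_1\cap R_2\cap R_3}{[R_1,R_2\cap R_3][R_2,R_3\cap R_1][R_3,R_1\cap R_2]}.
$$
We give a short proof of their theorem. One calculation with the product rules for commutators shows that the map is both well defined and quadratic. A separate argument proves their conjecture on unions of $n$ subcomplexes.
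\end{abstract}
\maketitle

\section{Introduction}

Intersections of normal subgroups, taken modulo the commutators they evidently contain, often turn out to be homotopy groups. For normal subgroups $R_1,\dots,R_n$ of a group $F$, put
$$
D(R_1,\dots,R_n)=\prod_{I,J}\Big[\bigcap_{i\in I}R_i,\bigcap_{j\in J}R_j\Big],
\qquad
I_n=\frac{R_1\cap\dots\cap R_n}{D(R_1,\dots,R_n)},
$$
the product running over the partitions of $\{1,\dots,n\}$ into two non-empty sets. Conjugation makes $I_n$ a module over $F/R_1\cdots R_n$. We are concerned with a connected 2-complex $K=K_1\cup\dots\cup K_n$, where the $K_i$ are subcomplexes with $K_1\cap\dots\cap K_n=K^1$. We write $I_n(K)$ for the $\pi_1(K)$-module obtained from $F=\pi_1(K^1)$ and $R_i=\ker\{F\to\pi_1(K_i)\}$, and $\bar\pi_2(K)$ for the quotient of $\pi_2(K)$ by the images of all the $\pi_2(K_i)$. Two results form the background.

\medskip
\noindent 1. (Two subcomplexes, Gutierrez--Ratcliffe \cite{GR}) For $n=2$ there is an isomorphism $\bar\pi_2(K)\cong I_2(K)$.

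\medskip
\noindent 2. (The 2-sphere, Wu \cite{Wu}; see \cite{BM} for this formulation) Regard $S^2$ as the complex of the presentation
$$
\langle x_1,\dots,x_{n-1}\mid x_1,\dots,x_n\rangle,\qquad x_n:=(x_1\cdots x_{n-1})^{-1},
$$
and let the $i$-th subcomplex consist of the 1-skeleton and the $i$-th 2-cell. For this decomposition, called Wu's example, $I_n(S^2)\cong\pi_n(S^2)$.

\medskip
Baues and Mikhailov \cite{BM} connected these results. A morphism $f$ from Wu's example to $K$ has a class $q(f)\in\bar\pi_2(K)$, recalled in Section 2. They conjectured that for each $\alpha\in\pi_n(S^2)=I_n(S^2)$ the rule
\begin{equation}\label{rule}
\alpha_*(q(f))=f_*(\alpha)
\end{equation}
defines a function $\alpha_*:\bar\pi_2(K)\to I_n(K)$. Our aim is a short proof of their main result. A function $Q$ between abelian groups is called \emph{quadratic} if $Q(-a)=Q(a)$ and $Q(a+b)-Q(a)-Q(b)$ is bilinear. We denote the Hopf map by $\eta:S^3\to S^2$.

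\medskip
\noindent{\bf Theorem} (Baues--Mikhailov). {\it Suppose that $n=3$ and that $\alpha$ generates $\pi_3(S^2)$. Then \eqref{rule} defines a natural quadratic map $\alpha_*:\bar\pi_2(K)\to I_3(K)$. The formula $\alpha_\#(z\circ\eta)=\alpha_*(z)$, $z\in\pi_2(K)$, determines a natural homomorphism of $\pi_1(K)$-modules
$$
\alpha_\#:\pi_3(K)\to I_3(K),
$$
and $\alpha_\#$ is an isomorphism in Wu's example.}

\medskip
The proof in \cite{BM} represents elements of $\pi_2(K)$ by identity sequences, follows a commutator through the Peiffer operations case by case, and then proves bilinearity by further word calculations. Ellis and Mikhailov \cite{EM} obtained a homomorphism $\pi_3(K)\to I_3(K)$ from a stronger result, which identifies $I_3$ with the third homotopy group of a homotopy colimit $X$ of classifying spaces. That result rests on the higher van Kampen theorem of Brown--Loday \cite{BL} and on the work of Ellis--Steiner \cite{ES} on crossed cubes.

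Here we factor $\alpha_*$ as
$$
\bar\pi_2(K)\xrightarrow{\ \theta\ }A=\frac{R_1\cap R_2R_3}{(R_1\cap R_2)(R_1\cap R_3)}\xrightarrow{\ Q\ }I_3(K),
$$
where $\theta$ is a homomorphism given by a universal property. The simplification comes from studying $Q$ on the fibre product of $R_1$ and $R_2$ over $F/R_3$, where multiplication is componentwise. The topological input consists of two classical theorems of Whitehead, both used in \cite{BM} as well.

The commutator formula for $\alpha_*$ and the passage from $\alpha_*$ to $\alpha_\#$ are those of \cite{BM}. The map $\theta$ is a variant of the Gutierrez--Ratcliffe map for the pair $K_1$, $K_2\cup K_3$, and $A$ is isomorphic to the group $\pi_2(X)$ computed in \cite{EM}. The calculation with $Q$ is modelled on the proof that $g\mapsto g\otimes g$ is quadratic in the non-abelian tensor square \cite{BL}. No result of these papers is used in the proof.

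Finally, in Section 4 we show that \eqref{rule} defines a function for every $n\geq3$ and every $\alpha$. We have not found this in the literature; for $n>3$ the theorem of \cite{EM} needs a connectivity hypothesis on the $R_i$. The proof of the Theorem does not depend on that section.

\section{The crossed module $C$ and the surjection $q$}

\subsection{}
Complexes have a base vertex and maps are based. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}y^{-1}xy$. A \emph{crossed module} is a homomorphism $\mu:M\to G$ with a right action of $G$ on the group $M$ such that $\mu(m^g)=\mu(m)^g$ and $m^{\mu(l)}=l^{-1}ml$. Its kernel is central, and $G$-invariant subgroups of $M$ are normal. Whitehead's two theorems hold for any connected 2-complex $K$.

\medskip
\noindent (W1) (\cite[\S\S2, 16]{W1}) {\it The boundary $\partial:C=\pi_2(K,K^1)\to F=\pi_1(K^1)$ is the free crossed module on the 2-cells $e$ of $K$.} That is, the $F$-translates of the cells generate $C$, and the following holds. Given a crossed module $\mu:M\to G$, a homomorphism $\varphi:F\to G$ and elements $m_e\in M$ with $\mu(m_e)=\varphi(\partial e)$, there is a $\varphi$-equivariant homomorphism $C\to M$ sending each $e$ to $m_e$.

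\medskip
\noindent (W2) (\cite{W2}) {\it The map $\pi_2(K)\to\pi_3(K)$, $z\mapsto z\circ\eta$, is the universal quadratic map.} That is, each quadratic map on $\pi_2(K)$ is its composite with a unique homomorphism on $\pi_3(K)$. This is the exact sequence $H_4\to\Gamma\pi_2\to\pi_3\to H_3$ of the universal cover of $K$, whose outer terms vanish.

\subsection{}
Let $K=K_1\cup\dots\cup K_n$ be as in the introduction, and let $C_i\subseteq C$ be the image of $\pi_2(K_i,K^1)$. It is generated by the $F$-translates of the 2-cells of $K_i$. Hence it is normal, and $C=C_1\cdots C_n$. By the exact sequences of the pairs, $\ker\partial=\pi_2(K)$, $\partial C_i=R_i$, and $C_i\cap\ker\partial$ is the image of $\pi_2(K_i)$.

A \emph{morphism} $f$ from $K$ to another such union $L$ is a map $K^1\to L^1$ having an extension $K\to L$ which carries each $K_i$ into $L_i$. We also write $f$ for the induced homomorphism of free groups, and $f_*$ for the induced map on $I_n$.

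Let $W=\langle x_1,\dots,x_n\mid x_1\cdots x_n\rangle$ be the free group of Wu's example. The morphisms from that example to $K$ induce exactly the homomorphisms $f:W\to F$ with $f(x_i)\in R_i$ for all $i$. The class of an extension $S^2\to K$ of $f$ is
\begin{equation}\label{q}
q(f)=c_1\cdots c_n\in\bar\pi_2(K),\qquad c_i\in C_i,\quad \partial c_i=f(x_i),
\end{equation}
where $c_i$ is the image of the $i$-th 2-cell. Any other lifts $c_i\in C_i$ of the $f(x_i)$ give the same class, since they differ by elements of the central subgroups $C_i\cap\ker\partial$. The map $q$ is surjective because $C=C_1\cdots C_n$.

\section{Proof of the theorem}

In this section $n=3$, and
$$
D=D(R_1,R_2,R_3),\quad N=(R_1\cap R_2)(R_1\cap R_3),\quad A=(R_1\cap R_2R_3)/N.
$$
Note that $[R_1,R_2R_3]\subseteq N$. In particular, $A$ is abelian.

\subsection{}
The first lemma holds for three normal subgroups of any group $F$.

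\begin{lemma}\label{quad}
There is a quadratic map $Q:A\to I_3$ such that $Q(rN)=[r,s]D$ whenever $r\in R_1$, $s\in R_2$ and $r\equiv s\bmod R_3$.
\end{lemma}

\begin{proof}
Since $D$ lies in every $R_i$, we may pass to $F/D$ and assume that $D=1$. Each $R_i$ then centralizes the intersection of the other two, and $I_3=R_1\cap R_2\cap R_3$ is central in $R_1R_2R_3$. Consider the group
$$
P=\{a=(a_1,a_2)\in R_1\times R_2\ :\ a_1\equiv a_2\bmod R_3\}.
$$
For $u\in R_1\cap R_2$ we have $u^{a_1}=u^{a_2}$; call this element $u^a$. Put $\langle a,b\rangle=[a_1,b_2]\in R_1\cap R_2$. The product rules for commutators read
$$
\langle ab,c\rangle=\langle a,c\rangle^b\langle b,c\rangle,\qquad
\langle c,ab\rangle=\langle c,b\rangle\langle c,a\rangle^b .
$$
The elements $Q(a)=\langle a,a\rangle$ and $B(a,b)=\langle a,b\rangle\langle b,a\rangle$ are trivial modulo $R_3$, so they lie in the central subgroup $I_3$. Hence $B(a,b)$ equals its conjugate $B(b,a)$, and
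\begin{align}
Q(ab)&=\big(\langle a,b\rangle Q(a)\big)^b\,Q(b)\langle b,a\rangle^b=Q(a)Q(b)B(a,b),\label{one}\\
B(ab,c)&=\langle a,c\rangle^b\,B(b,c)\,\langle c,a\rangle^b=B(a,c)B(b,c).\label{two}
\end{align}
Thus $B$ is a homomorphism in each variable. As $B(a,a)=Q(a)^2$, taking $b=a^{-1}$ in \eqref{one} gives $Q(a^{-1})=Q(a)$.

It remains to show that $Q$ factors through the epimorphism $P\to A$, $a\mapsto a_1N$. An element of the kernel has first coordinate $uv$ with $u\in R_1\cap R_2$ and $v\in R_1\cap R_3$. It therefore equals $(u,u)(v,w)$ with $w\in R_2\cap R_3$. For $b=(u,u)$ we have $Q(b)=1$ and
$$
B(a,b)=[a_1,u][u,a_2]=(u^a)^{-1}u\cdot u^{-1}u^a=1.
$$
For $b=(v,w)$ we also have $Q(b)=B(a,b)=1$, because $v$ centralizes $R_2$ and $w$ centralizes $R_1$. In both cases \eqref{one} gives $Q(ab)=Q(a)$ for all $a\in P$.
\end{proof}

\subsection{}
We return to the complex $K$.

\begin{lemma}\label{theta}
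The rule $\theta(c_1c_2c_3)=(\partial c_1)N$, for $c_i\in C_i$, defines a homomorphism $\theta:C\to R_1/N$.
\end{lemma}

\begin{proof}
Since $[R_1,R_2R_3]\subseteq N\subseteq R_2R_3$, conjugation makes $R_1/N\to F/R_2R_3$ a crossed module. Apply (W1) to the projection $F\to F/R_2R_3$, with $m_e=(\partial e)N$ for the cells of $K_1$ and $m_e=1$ for the others. The resulting homomorphism is $c\mapsto(\partial c)N$ on $C_1$. It kills every cell of $K_2\cup K_3$, since such a cell lying also in $K_1$ has $\partial e\in N$. Hence it kills $C_2C_3$.
\end{proof}

\subsection{}
We now combine the lemmas.

\begin{proof}[Proof of the Theorem]
In Wu's example each $W/R_i$ is cyclic, and the images of the $R_i$ in $W_{ab}=\mathbb Z^2$ are generated by $(1,0)$, $(0,1)$ and $(1,1)$. So any two of the $R_i$ intersect in $[W,W]$, and
$$
I_3(S^2)=[W,W]/[W,[W,W]]\cong\mathbb Z,
$$
with generator $[x_1,x_2^{-1}]$. Replacing $\alpha$ by $-\alpha$ only changes the sign in \eqref{rule}, so we take $\alpha=[x_1,x_2^{-1}]$.

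Now let $K$ be arbitrary. If $z=c_1c_2c_3\in\pi_2(K)$ with $c_i\in C_i$, then $\partial c_1\equiv(\partial c_2)^{-1}\bmod R_3$, and hence $\theta(z)\in A$. As $\theta$ kills each $C_i\cap\ker\partial$, it induces a homomorphism $\bar\pi_2(K)\to A$. By Lemma \ref{quad}, the composite $\alpha_*=Q\theta$ is quadratic, and
\begin{equation}\label{formula}
\alpha_*(c_1c_2c_3)=[\partial c_1,(\partial c_2)^{-1}]D .
\end{equation}
In view of \eqref{q}, this is \eqref{rule}.

The action of $F$ respects $\partial$ and the subgroups $C_i$, and so does any extension $K\to L$ of a morphism. Thus \eqref{formula} shows that $\alpha_*$ is equivariant and natural. By (W2) there is a unique homomorphism $\alpha_\#$ with $\alpha_\#(z\circ\eta)=\alpha_*(z)$. Since $z\mapsto z\circ\eta$ is equivariant and natural, uniqueness gives the same properties for $\alpha_\#$.

In Wu's example, \eqref{rule} for the identity morphism gives $\alpha_\#(\eta)=\alpha$. So $\alpha_\#$ maps $\pi_3(S^2)\cong\mathbb Z$ onto $I_3(S^2)\cong\mathbb Z$, and is an isomorphism.
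\end{proof}

\section{The conjecture for arbitrary $n$}

\subsection{}
For more subcomplexes, a fact about free groups takes the place of the calculation in Lemma \ref{quad}. It is known (see \cite{Wu}, \cite{LW}), and we include a proof.

\begin{lemma}\label{brunn}
Let $y_1,\dots,y_m$, $m\geq2$, be distinct members of a basis of a free group $E$, with normal closures $Y_1,\dots,Y_m$. Then $Y_1\cap\dots\cap Y_m=D(Y_1,\dots,Y_m)$.
\end{lemma}

\begin{proof}
Denote the right side by $\Delta$; it is contained in the left side. Let $\varepsilon:E\to E$ kill $y_m$ and fix the rest of the basis. Then $\varepsilon(Y_k)\subseteq Y_k$ for all $k$, and $\varepsilon(g)^{-1}g\in Y_m$ for all $g\in E$. Since $\varepsilon(Y_m)=1$, it suffices to check that $v\equiv\varepsilon(v)\bmod\Delta$ for $v$ in a generating set of $Y_1\cap\dots\cap Y_{m-1}$.

For $m=2$ we have $y_1^g\equiv y_1^{\varepsilon(g)}\bmod[Y_1,Y_2]$. For $m>2$, induction provides the generators $[a,b]$ with $a\in\bigcap_{i\in I}Y_i$ and $b\in\bigcap_{j\in J}Y_j$, where $I,J$ partition $\{1,\dots,m-1\}$. Modulo $\Delta$, the element $\varepsilon(a)^{-1}a$ centralizes $\bigcap_{j\in J}Y_j$, and $\varepsilon(b)^{-1}b$ centralizes $\bigcap_{i\in I}Y_i$. Hence $[a,b]\equiv[\varepsilon(a),b]\equiv[\varepsilon(a),\varepsilon(b)]$.
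\end{proof}

\subsection{}
The substitute for Lemma \ref{theta} is modelled on Brown's coproduct of crossed modules \cite{Br}. With the convention $g_0=1$, let
$$
G=\{(g_1,\dots,g_n)\in F^n\ :\ g_{i-1}\equiv g_i\bmod R_i\text{ for }1\leq i\leq n\}.
$$
This is a subgroup of $F^n$, on which $F$ acts by simultaneous conjugation. Put $\delta(g)=g_n$. For $r\in R_i$ let $\lambda_i(r)=(1,\dots,1,r,\dots,r)$, with the first $r$ in position $i$. These elements generate $G$, since
\begin{equation}\label{partial}
\lambda_1(r_1)\cdots\lambda_n(r_n)=(r_1,\ r_1r_2,\ \dots,\ r_1\cdots r_n).
\end{equation}
For $i<j$ and $u\in R_i\cap R_j$, the element $\lambda_{ij}(u)=\lambda_i(u)\lambda_j(u)^{-1}$ has $u$ in positions $i,\dots,j-1$ and $1$ elsewhere. Let $U\subseteq\ker\delta$ be the subgroup generated by all the $\lambda_{ij}(u)$. It is $F$-invariant. It is also normal in $G$, because the conjugate of $\lambda_{ij}(u)$ by $\lambda_k(r)$ is
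$$
\lambda_{ij}(u^r)\ \ (k\leq i),\qquad
\lambda_{ij}(u)\lambda_{kj}([u,r])\ \ (i<k<j),\qquad
\lambda_{ij}(u)\ \ (k\geq j).
$$
For $s\in R_i$ and $r\in R_k$, the element $\lambda_i(s^r)$ equals $\lambda_i(s)^{\lambda_k(r)}$ if $k\leq i$, and $\lambda_i(s)^{\lambda_k(r)}\lambda_{ik}([s,r])$ if $k>i$. So the identity $g^{\delta(h)}=h^{-1}gh$ holds for generators of $G/U$, and therefore for all its elements. Thus $\delta:G/U\to F$ is a crossed module.

Send each 2-cell $e$ of $K_i$ to $\lambda_i(\partial e)U$. By the definition of $U$, this is independent of $i$ when $e$ lies in several subcomplexes. Now (W1) gives a homomorphism
\begin{equation}\label{Theta}
\Theta:C\to G/U,\qquad \Theta(c)=\lambda_i(\partial c)U\quad\text{for }c\in C_i .
\end{equation}

\begin{prop}
For all $n\geq3$ and $\alpha\in I_n(S^2)$, the rule \eqref{rule} defines a natural function $\alpha_*:\bar\pi_2(K)\to I_n(K)$.
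\end{prop}

\begin{proof}
Let $w\in W$ represent $\alpha$, so that $w$ lies in the normal closure of each $x_k$. Since $q$ is natural and surjective, we need only show that $q(f)=q(f')$ implies $f(w)\equiv f'(w)\bmod D(R_1,\dots,R_n)$.

The homomorphisms $f:W\to F$ with $f(x_k)\in R_k$ for all $k$ correspond bijectively to the elements of $\ker\delta$, by
$$
g(f)=(f(x_1),\ f(x_1x_2),\ \dots,\ f(x_1\cdots x_n)).
$$
By \eqref{Theta}, $\Theta$ is defined on $\bar\pi_2(K)$, and by \eqref{q} and \eqref{partial} it sends $q(f)$ to $g(f)U$. Hence $q(f)=q(f')$ implies $g(f')\in g(f)U$, and it suffices to treat the case $g(f')=g(f)\lambda_{ij}(u)$.

Let $E=W*\langle y\rangle$, and extend $f$ to $E$ by $f(y)=u$. Then $f'=f\sigma$, where $\sigma:W\to E$ is given by
$$
x_i\mapsto x_iy,\qquad x_k\mapsto x_k^{\,y}\ \ (i<k<j),\qquad x_j\mapsto y^{-1}x_j,
$$
the other $x_k$ being fixed. The element $v=w^{-1}\sigma(w)$ lies in the normal closure of $y$. It also lies in the normal closure of each $x_k$ with $k\neq i,j$, since $\sigma(x_k)$ is conjugate to $x_k$. These $n-1\geq2$ elements, together with $x_i$, form a basis of $E$, so Lemma \ref{brunn} applies to $v$. Now $f$ carries the normal closure of $y$ into $R_i\cap R_j$, and that of $x_k$ into $R_k$. Therefore $f(w)^{-1}f'(w)=f(v)\in D(R_1,\dots,R_n)$.
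\end{proof}

\noindent{\bf Remark.} For $n=2$ the functions $\alpha_*$ are the multiples of the Gutierrez--Ratcliffe map (see \cite{BM}). Thus Conjecture 1 of \cite{BM} holds for all $n\geq2$.

\begin{thebibliography}{99}

\bibitem{BM} H.-J. Baues and R. Mikhailov, Intersection of subgroups in free groups and homotopy groups, \emph{Internat. J. Algebra Comput.} {\bf 18} (2008), 803--823; arXiv:0804.1999.

\bibitem{Br} R. Brown, Coproducts of crossed $P$-modules: applications to second homotopy groups and to the homology of groups, \emph{Topology} {\bf 23} (1984), 337--345.

\bibitem{BL} R. Brown and J.-L. Loday, Van Kampen theorems for diagrams of spaces, \emph{Topology} {\bf 26} (1987), 311--335.

\bibitem{EM} G. Ellis and R. Mikhailov, A colimit of classifying spaces, \emph{Adv. Math.} {\bf 223} (2010), 2097--2113; arXiv:0804.3581.

\bibitem{ES} G. Ellis and R. Steiner, Higher-dimensional crossed modules and the homotopy groups of $(n+1)$-ads, \emph{J. Pure Appl. Algebra} {\bf 46} (1987), 117--136.

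\bibitem{GR} M. Gutierrez and J. Ratcliffe, On the second homotopy group, \emph{Quart. J. Math. Oxford} (2) {\bf 32} (1981), 45--55.

\bibitem{LW} J. Y. Li and J. Wu, On symmetric commutator subgroups, braids, links and homotopy groups, \emph{Trans. Amer. Math. Soc.} {\bf 363} (2011), 3829--3852; arXiv:1002.0429.

\bibitem{W1} J. H. C. Whitehead, Combinatorial homotopy II, \emph{Bull. Amer. Math. Soc.} {\bf 55} (1949), 453--496.

\bibitem{W2} J. H. C. Whitehead, A certain exact sequence, \emph{Ann. of Math.} {\bf 52} (1950), 51--110.

\bibitem{Wu} J. Wu, Combinatorial descriptions of homotopy groups of certain spaces, \emph{Math. Proc. Cambridge Philos. Soc.} {\bf 130} (2001), 489--513.

\end{thebibliography}
\end{document}
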